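\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{iTheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\JB}{\mathcal{JB}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\JP}{\mathcal{JP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\JD}{\mathcal{JD}}
\renewcommand{\k}{\Bbbk}
\newcommand{\Stirling}{\mathsf{S}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
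\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Jellyfish categories over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comes proved that his jellyfish partition category $\JP(n)$ is equivalent to the category of tensor powers of the permutation module of $A_n$, over fields of characteristic $0$ or of odd characteristic at least $n$. We show that his functor is fully faithful over a commutative ring exactly when $2$ is invertible, and we compute its kernel and cokernel over every ring. A change of generator gives a presentation for $A_n$ over all commutative rings, as a special case of a criterion for arbitrary permutation groups. For the jellyfish Brauer category, on the other hand, a restriction is needed: in odd characteristic $p$, the functor to $\Rep(SO_n)$ is faithful if and only if $n\leq 3p-3$.
\end{abstract}

\maketitle

\section{Introduction}

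Let $\k$ be a commutative ring, fix an integer $n\geq2$, and let $V=\k^n$ be the permutation module of the symmetric group $S_n$. The equivariant maps between tensor powers of $V$ are described by Martin's partition diagrams \cite{Martin,HR}: there is a full monoidal functor $\Phi$ from the partition category $\P(n)$ to $\Rep(S_n)$. See \cite{BH} for its kernel and \cite{BDM} for the resulting Schur--Weyl duality over commutative rings. The alternating group $A_n$ has more equivariant maps, which were counted by Bloss \cite{Bloss}. To account for them, Comes \cite{Comes} adjoined to $\P(n)$ a skew-symmetric morphism $j:n\to0$, the \emph{jellyfish}, modelled on the determinant (see \S\ref{sub:def}). This gives a category $\JP(n)$ and a commutative square of monoidal functors
\[
\begin{tikzcd}
\P(n) \arrow{rr}{\Phi}\arrow{d} && \Rep(S_n)\arrow{d}{\Res}\\
\JP(n) \arrow{rr}{\Psi} && \Rep(A_n).
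\end{tikzcd}
\]
Working over a field of characteristic other than $2$, he proved that $\Psi$ is full, and that it is faithful if the characteristic is $0$ or at least $n$. In a given odd characteristic this covers only finitely many $n$. Our first result settles all the remaining cases.

\begin{iTheorem}\label{thm:A}
If $2$ is invertible in $\k$, then $\Psi$ is fully faithful for every $n\geq2$. Hence $\JP(n)$ is monoidally equivalent to the full subcategory of $\Rep(A_n)$ on the tensor powers of $V$. If $2$ is not invertible in $\k$, then $\Psi$ is neither full nor faithful.
\end{iTheorem}

In fact we determine all Hom-spaces of $\JP(n)$ over every $\k$, along with the kernel and cokernel of $\Psi$; see Proposition \ref{prop:structure} and (\ref{eq:kercoker}). The restriction in \cite{Comes} comes from \cite[Lemma 5.1]{Comes}, where a diagram with four jellyfish is expanded in two ways and a factor $(n-1)!$ appears. We also use four jellyfish, but attach them so that the factor is $1$.

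Theorem \ref{thm:A} shows that a different presentation is required in characteristic $2$ and over $\Z$. For any $G\leq S_n$ we define in \S\ref{sub:defG} a category $\JP_G$, by adjoining to $\P(n)$ one generator and finitely many relations, and a monoidal functor $\Psi_G:\JP_G\to\Rep(G)$. The generator is the ``molecule'' of Ren \cite{Ren}, who built a skein theory on it for every $G$ over $\C$. For a tuple $a$ of points, write $G_a$ for its pointwise stabilizer.

\begin{iTheorem}\label{thm:G}
The functor $\Psi_G$ is fully faithful if and only if $\gcd(|G_a|,|G_b|)$ is invertible in $\k$ whenever $a$ and $b$ are tuples of distinct points that have the same length and lie in different $G$-orbits. In particular, $\Psi_{A_n}$ is fully faithful over every commutative ring.
\end{iTheorem}

The condition holds for every $G$ whose order is invertible in $\k$. It holds for every $\k$ if, for some $d$, the group $G$ is $d$-transitive and only the identity fixes $d+1$ points. Besides $A_n$, this includes the Frobenius groups, $PSL_2(q)$ on the projective line, and the Mathieu groups $M_{11}$ and $M_{12}$.

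\subsection{Jellyfish Brauer categories}
Adjoining $j$ to the Brauer category, with the same relations, gives the category $\JB(n)$ of \cite[\S1.1]{Comes} and a functor $\Theta:\JB(n)\to\Rep(SO_n)$. Lehrer and Zhang proved that this functor is fully faithful over $\C$ \cite[Theorem 6.1]{LZ}. In their introduction they note that the argument works in characteristic $p>n$, and state that the results extend with more effort to every odd characteristic. Theorem \ref{thm:A} might suggest the same. However, the correct range is smaller.

\begin{iTheorem}\label{thm:B}
Suppose $2$ is invertible in $\k$. Then $\Theta$ is faithful if and only if $\lceil n/3\rceil!$ is invertible in $\k$. Over a field of odd characteristic $p$, this means $n\leq 3p-3$.
\end{iTheorem}

The first failure is at $n=7$, $p=3$. The defining relations of the enhanced Brauer category of \cite{LZ} hold in $\JB(n)$, so that category has a full functor to $\JB(n)$ and inherits the failure. One additional relation, Cramer's rule, repairs the presentation for all $n$ (Proposition \ref{prop:kernel}).

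\subsection{Outline}
In \S\ref{sec:P} we recall the orbit basis of $\P(n)$ and set up a notation in which morphisms $k\to0$ are multiplied like functions. In \S\ref{sec:JP} we split the Hom-spaces of $\JP(n)$ into even and odd parts and prove one lemma about each. These lead to Theorem \ref{thm:A} in \S\ref{sec:Psi}. Theorem \ref{thm:G} is proved in \S\ref{sec:G}, and Theorem \ref{thm:B} in \S\ref{sec:B}.

\section{The partition category}\label{sec:P}

This section fixes notation and collects standard facts; compare \cite{HR,BH} and \cite[\S2]{Comes}.

\subsection{Diagrams and the orbit basis}
Write $[k]=\{1,\ldots,k\}$. A \emph{diagram} $D:k\to\ell$ is a set partition of the bottom vertices $1,\ldots,k$ and the top vertices $1',\ldots,\ell'$. We write $|D|$ for its number of parts, and call its restriction to $[k]$ the \emph{bottom} of $D$. The diagrams $k\to\ell$ are a basis of $\Hom_{\P(n)}(k,\ell)$. They are tensored by juxtaposition and composed by stacking, with a factor $n$ for each component confined to the middle row. We identify $S_k$ with the permutation diagrams $k\to k$. Let $\eta:0\to1$, $\varepsilon:1\to0$ and $\delta:2\to0$ be the diagrams with one part.

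Write $D\leq D'$ if $D'$ is coarser than $D$. The \emph{orbit basis} $\{x_D\}$ is defined by $D=\sum_{D'\geq D}x_{D'}$. Let $v_1,\ldots,v_n$ be the standard basis of $V$, and put $v_\bi=v_{i_1}\otimes\cdots\otimes v_{i_k}$. A pair $(\bi,\bi')\in[n]^k\times[n]^\ell$ labels the vertices, and its \emph{pattern} is the diagram whose parts are the sets of equally labelled vertices. The $(\bi,\bi')$ matrix entry of $\Phi(D)$ is $1$ if the pattern is $\geq D$, and $0$ otherwise. So the entry of $\Phi(x_D)$ is $1$ if the pattern equals $D$, and $0$ otherwise. In particular the $\Phi(x_D)$ with $|D|\leq n$ are linearly independent.

\subsection{Functional notation}\label{sub:fun}
Let $\mathcal C$ be a $\k$-linear symmetric monoidal category obtained from $\P(n)$ by adjoining morphisms and relations. Bending strands gives isomorphisms $\Hom_{\mathcal C}(k,\ell)\cong\Hom_{\mathcal C}(k+\ell,0)$. They are compatible with monoidal functors, and they preserve the orbit basis and the number of parts. Thus fullness and faithfulness can always be tested on morphisms $k\to0$.

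For a map $\alpha:[r]\to[k]$, let $D_\alpha:k\to r$ be the diagram in which each $a'$ is joined to $\alpha(a)$ and there are no other edges. For $f:r\to0$ in $\mathcal C$ we write
\[
f(z_{\alpha(1)},\ldots,z_{\alpha(r)})=f\circ D_\alpha:k\to0.
\]
For $f,g:k\to0$ we put $fg=(f\otimes g)(z_1,\ldots,z_k,z_1,\ldots,z_k)$. The rule $D_\alpha\circ D_\beta=D_{\beta\alpha}$ and the naturality of the symmetry show that $\Hom_{\mathcal C}(k,0)$ is a commutative associative algebra with unit $\varepsilon^{\otimes k}$. They also show that substitution of variables is an algebra homomorphism, and that $f(\by)g(\by')=(f\otimes g)(\by,\by')$ for any tuples of variables $\by,\by'$. Set
\[
e_r=\prod_{1\leq a<b\leq r}\bigl(1-\delta(z_a,z_b)\bigr):r\to0.
\]
This is $x_D$ for the diagram $D:r\to 0$ with $r$ parts.

\begin{lemma}\label{lem:orbit}
Let $D:k\to0$ be a diagram.
\begin{enumerate}
\item The product $\delta(z_a,z_b)x_D$ is $x_D$ if $a$ and $b$ share a part of $D$, and is $0$ otherwise.
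\item If $E:k\to\ell$ is a diagram and $f:\ell\to0$ is in $\mathcal C$, then $(f\circ E)x_D=\sum f\circ x_{E'}$, summed over the $E'\geq E$ with bottom $D$.
\item Let $F:k\to\ell+m$ and $Q:m\to0$ be diagrams, and let $F_1:k\to\ell$ be obtained by erasing the last $m$ top vertices of $F$. Identify those vertices with the vertices of $Q$. If each part of $Q$ lies in a part of $F$, then
\[
(1_\ell\otimes Q)\circ x_F=\prod_{i=|F_1|}^{|F|-1}(n-i)\cdot x_{F_1}.
\]
Otherwise $(1_\ell\otimes Q)\circ x_F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each statement is an identity in $\P(n)$, composed with $f$ in the case of (2). With the diagrams fixed, the coefficients on both sides are integer polynomials in $n$. So we may take $\k=\Z$ and $n$ so large that $\Phi$ is injective on the Hom-space concerned, and compare matrix entries. Then (1) and (2) are immediate. The product in (3) counts the ways of giving distinct unused labels to the $|F|-|F_1|$ parts that were erased entirely.
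\end{proof}

\section{The jellyfish partition category}\label{sec:JP}

After recalling the definition of $\JP(n)$, we describe the even morphisms completely and give generators and relations for the odd ones.

\subsection{Definition of $\JP(n)$}\label{sub:def}
Let
\[
q_r(y_1,\ldots,y_r,z_1,\ldots,z_r)=\det\bigl(\delta(y_a,z_b)\bigr)_{a,b\in[r]},
\]
a signed sum of $r!$ diagrams $2r\to0$, and put $q=q_n$. It is skew-symmetric in the $y$'s, skew-symmetric in the $z$'s, and unchanged when the two tuples are exchanged. Following \cite[\S3.2]{Comes}, $\JP(n)$ is the $\k$-linear symmetric monoidal category obtained from $\P(n)$ by adjoining $j:n\to0$ subject to
\begin{align}
j\circ\sigma&=\sgn(\sigma)j\qquad(\sigma\in S_n),\label{eq:skew}\\
j\otimes j&=q.\label{eq:jelly}
\end{align}
(The remaining relation in \cite{Comes} says that the symmetry is natural with respect to $j$.) The functor $\Psi$ extends $\Phi$ by $\Psi(j)=\det$.

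The Brauer category $\B(n)\subset\P(n)$ is spanned by the diagrams whose parts all have size two. It contains $q$, and $\JB(n)$ and $\Theta$ are defined from it in the same way.

Both relations preserve the parity of the number of jellyfish. So every Hom-space of $\JP(n)$ or $\JB(n)$ is the direct sum of an \emph{even} and an \emph{odd} part. By (\ref{eq:jelly}), the even morphisms $k\to0$ are spanned by diagrams, and the odd ones by the $j\circ E$ for diagrams $E:k\to n$.

\subsection{The even part}

\begin{lemma}\label{lem:vanish}
If $|D|>n$, then $x_D=0$ in $\JP(n)$. Consequently the $x_D$ with $D:k\to0$ and $|D|\leq n$ are a basis of the even part of $\Hom_{\JP(n)}(k,0)$.
\end{lemma}

\begin{proof}
By bending strands we may assume $D:k\to0$. Choose vertices $i_0,\ldots,i_n$ in distinct parts of $D$, and set
\[
f=j(z_{i_1},z_{i_2},\ldots,z_{i_n}),\qquad g=j(z_{i_0},z_{i_2},\ldots,z_{i_n}).
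\]
By (\ref{eq:jelly}), each of $f^2$, $g^2$ and $fg$ is a determinant with entries $\delta(z_{i_a},z_{i_b})$. By Lemma \ref{lem:orbit}(1), such an entry acts on $x_D$ as $1$ if $a=b$ and as $0$ otherwise. For $f^2$ and $g^2$ this gives the identity matrix, and for $fg$ it gives a matrix whose first row is zero. Hence $f^2x_D=g^2x_D=x_D$ and $fgx_D=0$. Therefore
\[
x_D=f^2g^2x_D=(fg)^2x_D=0.
\]
The remaining $x_D$ are linearly independent because their images under $\Psi$ are.
\end{proof}

\begin{example}
For $n=2$ take $f=j(z_1,z_2)$ and $g=j(z_3,z_2)$, so that
\[
f^2g^2=~
\begin{tikzpicture}[baseline=14pt]
\foreach \m in {0,1.2,2.4,3.6}
  {\filldraw[fill=blue,thick] (\m+0.4,1) arc (0:180:0.4) -- cycle;}
\foreach \a/\b in {-0.2/0.4,0.2/1.8,1.0/0.4,1.4/1.8,2.2/1.8,2.6/3.2,3.4/1.8,3.8/3.2}
  {\draw[thick] (\a,1) to[out=-90,in=90] (\b,0);}
\foreach \m in {0.4,1.8,3.2} {\fill (\m,0) circle (2pt);}
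\end{tikzpicture}
\]
Write $\delta_{ab}=\delta(z_a,z_b)$. Pairing the two left jellyfish and the two right ones gives $(1-\delta_{12})(1-\delta_{23})$. Either of the other pairings gives $\delta_{13}-\delta_{12}\delta_{23}$. The difference is $e_3$.
\end{example}

\subsection{The odd part}
The next lemma says that every relation among odd morphisms comes from skew-symmetry or from two ways of reducing three jellyfish to one. Let $\D$ be $\P(n)$ or $\B(n)$, and let $\JD$ be the corresponding jellyfish category.

\begin{lemma}\label{lem:odd}
The kernel $K$ of the map $\Hom_\D(k,n)\to\Hom_{\JD}(k,0)$, $E\mapsto j\circ E$, is spanned by the elements
\begin{align}
&\sigma\circ E-\sgn(\sigma)E &&(\sigma\in S_n,\ E\in\Hom_\D(k,n)),\label{eq:one}\\
&(1_n\otimes q-q\otimes1_n)\circ F&&(F\in\Hom_\D(k,3n)).\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
These elements lie in $K$ by (\ref{eq:skew}) and because $j\otimes q=j^{\otimes3}=q\otimes j$. Let $N$ be the quotient of $\Hom_\D(k,n)$ by their span. It suffices to construct a linear map $\theta$ from the odd part of $\Hom_\JD(k,0)$ to $N$ that sends $j\circ E$ to the class of $E$.

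First adjoin $j$ to $\D$ subject to (\ref{eq:skew}) only. The morphisms $k\to\ell$ of the resulting symmetric monoidal category are the formal sums over $d\geq0$ of expressions $(j^{\otimes d}\otimes1_\ell)\circ E$, linear in $E\in\Hom_\D(k,dn+\ell)$, with two identifications: the $d$ blocks of $n$ top vertices may be permuted freely, and a permutation within a block acts by its sign. Indeed, these expressions form a symmetric monoidal category with the required universal property; the composite of those given by $E'$ and $E$ is given by $(1_{dn}\otimes E')\circ E$, and the tensor product by juxtaposing and then moving the blocks to the left.

By naturality of the symmetry, the morphisms $k\to0$ in the tensor ideal generated by $j\otimes j-q$ are spanned by
\begin{equation}\label{eq:ideal}
j^{\otimes(d+2)}\circ E-j^{\otimes d}\circ(1_{dn}\otimes q)\circ E.
\end{equation}
For $d=2m+1$ define $\theta(j^{\otimes d}\circ E)$ to be the class of $(1_n\otimes q^{\otimes m})\circ E$. We check that this respects the two identifications. A permutation within a block acts by its sign, by (\ref{eq:one}) and the skew-symmetry of $q$. The class is unchanged by the permutations of blocks that preserve the pairing $\{2,3\},\ldots,\{2m,2m+1\}$. If $m\geq1$, it is also unchanged by the transposition of blocks $1$ and $3$, by (\ref{eq:three}) with $F=(1_{3n}\otimes q^{\otimes(m-1)})\circ E$. These permutations generate $S_d$. Finally, $\theta$ visibly kills (\ref{eq:ideal}) for odd $d$, so it descends to $\JD$.
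\end{proof}

\section{The kernel and cokernel of $\Psi$}\label{sec:Psi}

We now solve the relations of Lemma \ref{lem:odd} for $\D=\P(n)$. This yields the structure of all Hom-spaces of $\JP(n)$, and Theorem \ref{thm:A} follows in \S\ref{sub:proofA}.

\subsection{The Hom-spaces of $\JP(n)$}
Call a diagram $E:k\to n$ \emph{transversal} if each of its parts contains exactly one top vertex, and \emph{small} if $|E|\leq n-2$.

\begin{lemma}\label{lem:K}
For $\D=\P(n)$, the kernel $K$ is spanned by the elements (\ref{eq:one}) together with the $x_E$ for which $E$ is neither transversal nor small.
\end{lemma}

\begin{proof}
Let $K'$ be the span in question. Divide the top vertices of a diagram $F:k\to3n$ into three blocks of size $n$. Let $F_b:k\to n$ be obtained by erasing all blocks but the $b$th. Let $\epsilon_{bc}$ be the determinant of the $0$--$1$ matrix recording which vertices of block $b$ share a part with which vertices of block $c$. Lemma \ref{lem:orbit}(3) and its mirror image give
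\begin{equation}\label{eq:orbitthree}
(1_n\otimes q-q\otimes1_n)\circ x_F=\epsilon_{23}\gamma_1x_{F_1}-\epsilon_{12}\gamma_3x_{F_3},
\qquad\gamma_b=\prod_{i=|F_b|}^{|F|-1}(n-i).
\end{equation}

To see that $K'\subseteq K$, let $E$ be neither transversal nor small. If $|E|>n$, then $x_E\in K$ by Lemma \ref{lem:vanish}. Otherwise $|E|$ is $n-1$ or $n$, and two top vertices of $E$ share a part. List the parts of $E$, followed by an empty set if $|E|=n-1$, and add the $a$th vertices of blocks $2$ and $3$ to the $a$th set in the list. The resulting $F$ has $F_1=E$, $\epsilon_{23}=\gamma_1=1$ and $\epsilon_{12}=0$. So (\ref{eq:orbitthree}) equals $x_E$, and $x_E\in K$.

For $K\subseteq K'$ we must show that (\ref{eq:orbitthree}) always lies in $K'$. This is clear if both terms do, so by symmetry assume that $\epsilon_{23}\gamma_1x_{F_1}\notin K'$. Since $\epsilon_{23}\neq0$, each of the blocks $2$ and $3$ meets $n$ distinct parts of $F$. Since $|F_1|\leq n$ and $\gamma_1\neq0$, we have $|F|\leq n$. Thus $|F|=n$ and $\gamma_1=(n-|F_1|)!$. If $F_1$ were small, then $\gamma_1$ would be even and a transposition of top vertices would fix $F_1$. This would give $2x_{F_1}\in K'$ by (\ref{eq:one}), contrary to our assumption. So $F_1$ is transversal, and each part of $F$ contains exactly one vertex from each block.

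Modulo (\ref{eq:one}), permuting the vertices within the blocks only changes the left side of (\ref{eq:orbitthree}) by a sign. So we may assume that the $a$th vertices of the three blocks share a part for every $a$. Then the two terms on the right cancel.
\end{proof}

Let $D:k\to0$ have at most $n$ parts, and let $f_D=\Phi(x_D)$ be the indicator function of the tuples with pattern $D$. If $|D|\leq n-2$, these tuples form one $A_n$-orbit. If $|D|\geq n-1$, then $S_n$ permutes them simply transitively, so they form two $A_n$-orbits; we denote the indicator functions of these by $f_D^\pm$. The indicator functions of all the orbits are a basis of $\Hom_{A_n}(V^{\otimes k},\k)$.

For $0\leq r\leq n-2$, define $c(n,r)$ so that $c(n,r)-1$ is the number of tuples $(m_1,\ldots,m_r;\lambda)$ in which the $m_i$ are nonnegative integers, $\lambda$ is an integer partition with at most $n-2-r$ parts, and $m_1+\cdots+m_r+|\lambda|=n$.

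\begin{proposition}\label{prop:structure}
We have $\Hom_{\JP(n)}(k,0)=\bigoplus H_D$, summed over the diagrams $D:k\to0$ with at most $n$ parts, where the summands are as follows.
\begin{enumerate}
\item If $|D|\geq n-1$, then $H_D$ is free with a basis $x_D,j_D$ such that $\Psi(x_D)=f_D^++f_D^-$ and $\Psi(j_D)=f_D^+-f_D^-$.
\item If $|D|=r\leq n-2$, then $H_D\cong\k x_D\oplus(\k/2\k)^{c(n,r)}$. The first summand is free, $\Psi(x_D)=f_D$, and $\Psi$ kills the second summand.
\end{enumerate}
\end{proposition}

\begin{proof}
The even part is given by Lemma \ref{lem:vanish}. The group $S_n$ permutes the orbit basis of $\Hom_{\P(n)}(k,n)$ through its action on top vertices. So by Lemma \ref{lem:K} the odd part is a direct sum of cyclic modules $\k(j\circ x_E)$, one for each $S_n$-orbit of transversal or small diagrams $E$. Such a module is $\k/2\k$ if an odd permutation fixes $E$, and is $\k$ otherwise. In the first case the integer matrix of $\det\circ\,\Phi(x_E)$ equals its own negative, so $\Psi(j\circ x_E)=0$. We now sort the orbits by their bottom $D$, and put $r=|D|$.

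The transversal diagrams with bottom $D$ form a single orbit, with stabilizer $S_{n-r}$. This contributes $\k/2\k$ if $r\leq n-2$, and $\k$ otherwise. In the latter case, for each $\bi$ of pattern $D$ there is a unique $\bi'$ such that $(\bi,\bi')$ has pattern $E$, and $\Psi(j\circ x_E)(v_\bi)=\det(v_{\bi'})=\pm1$. This value changes sign under odd permutations of the labels, and $\Psi(j\circ x_E)$ vanishes on all other patterns. So we may take $j_D=\pm j\circ x_E$.

Small diagrams occur only for $r\leq n-2$, and each is fixed by a transposition. The orbit of a small diagram with bottom $D$ is specified by the numbers $m_i$ of top vertices joined to the parts of $D$, and the sizes $\lambda$ of the parts lying entirely in the top row. So there are $c(n,r)-1$ such orbits.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sub:proofA}
Let $\Stirling(m,r)$ be the number of partitions of an $m$-element set into $r$ parts, and put
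\[
\alpha=\Stirling(k+\ell,n-1)+\Stirling(k+\ell,n),\qquad
\beta=\sum_{r=0}^{n-2}c(n,r)\,\Stirling(k+\ell,r).
\]
The matrix of $\Psi$ in Proposition \ref{prop:structure}(1) has Smith normal form $\operatorname{diag}(1,2)$. Hence on $\Hom_{\JP(n)}(k,\ell)$ we have
\begin{equation}\label{eq:kercoker}
\ker\Psi\cong\{c\in\k:2c=0\}^{\alpha}\oplus(\k/2\k)^\beta,\qquad
\operatorname{coker}\Psi\cong(\k/2\k)^\alpha.
\end{equation}
If $2$ is invertible, both vanish. If not, then $\k/2\k\neq0$, so the kernel is nonzero for $k=\ell=0$ and the cokernel is nonzero for $k+\ell=n$. \qed

\section{Permutation groups and the functor $\Psi_G$}\label{sec:G}

When $2$ is invertible, $\Psi$ sends $\frac12(e_n+j)$ to the indicator function of the even permutations. In this section we take such an indicator function as the generator, as Ren \cite{Ren} does over $\C$. Fix a subgroup $G\leq S_n$.

\subsection{Definition of $\JP_G$}\label{sub:defG}
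For $0\leq r\leq n$, let $\Omega_r$ be a set of representatives for the $G$-orbits on $r$-tuples of distinct elements of $[n]$. Let $L_r$ be the least common multiple of the $|G_a|$ with $a\in\Omega_r$. For any $r$-tuple $a$ of distinct elements, let $E_a:r\to n$ be the diagram whose parts are the pairs $\{m,a_m'\}$ and $n-r$ singletons.

We define $\JP_G$ to be the $\k$-linear symmetric monoidal category obtained from $\P(n)$ by adjoining $t:n\to0$ subject to the following relations, where $t_a=t\circ E_a$:
\begin{align}
t\circ g&=t&&(g\in G),\label{eq:T1}\\
t\,\delta(z_b,z_c)&=0&&(1\leq b<c\leq n),\label{eq:T2}\\
t(\by)\,t(\bz)&=t(\by)\sum_{g\in G}\prod_{m=1}^n\delta(y_{g(m)},z_m),\label{eq:T3}\\
\sum_{a\in\Omega_r}\frac{L_r}{|G_a|}\,t_a&=L_re_r&&(0\leq r\leq n).\label{eq:T4}
\end{align}
All coefficients are integers. By (\ref{eq:T1}), $t_a$ depends only on the orbit of $a$.

Let $\Psi_G(t)$ be the indicator function of the $G$-orbit of $(1,\ldots,n)$. Relations (\ref{eq:T1})--(\ref{eq:T3}) clearly hold for it. Moreover $\Psi_G(t)\circ\Phi(E_a)$ sends $v_\bi$ to the number of $g\in G$ with $ga=\bi$. So it is $|G_a|$ times the indicator function of the orbit $Ga$, and (\ref{eq:T4}) holds as well. Thus $\Phi$ extends to a monoidal functor $\Psi_G:\JP_G\to\Rep(G)$.

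\begin{example}
For $G=A_n$, the cases $r=n$ and $r=n-2$ of (\ref{eq:T4}) read
\[
t+t\circ(1\;2)=e_n,\qquad t\circ(1_{n-2}\otimes\eta\otimes\eta)=e_{n-2}.
\]
The other cases follow from these two, since $e_{r+1}\circ(1_r\otimes\eta)=(n-r)e_r$.
\end{example}

\subsection{A spanning set}
Let $D:k\to0$ have $r\leq n$ parts, with least vertices $i_1<\cdots<i_r$. For an $r$-tuple $a$ of distinct elements of $[n]$, set $t_{D,a}=t_a(z_{i_1},\ldots,z_{i_r})\,x_D$.

\begin{lemma}\label{lem:spanG}
The module $\Hom_{\JP_G}(k,0)$ is spanned by the elements $x_D$ and $t_{D,a}$, where $D:k\to0$ has $r\leq n$ parts and $a\in\Omega_r$. For each such $D$,
\begin{equation}\label{eq:relD}
\sum_{a\in\Omega_r}\frac{L_r}{|G_a|}\,t_{D,a}=L_rx_D.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $x_D=0$ in $\JP_G$ if $|D|>n$. As in Lemma \ref{lem:vanish}, assume $D:k\to0$ and choose $i_0,\ldots,i_n$ in distinct parts. Put $\by=(z_{i_1},z_{i_2},\ldots,z_{i_n})$ and $\by'=(z_{i_0},z_{i_2},\ldots,z_{i_n})$. Since $L_n=1$, relation (\ref{eq:T4}) gives
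\[
x_D=e_n(\by)e_n(\by')x_D=\sum_{a,b\in\Omega_n}t_a(\by)t_b(\by')x_D.
\]
Here $t_a$ and $t_b$ are obtained from $t$ by permuting variables. When we expand $t_a(\by)t_b(\by')$ by (\ref{eq:T3}), every term has a factor $\delta(z_{i_m},z_{i_0})$ with $m\geq1$. This factor kills $x_D$, so $x_D=0$.

Relation (\ref{eq:T3}) replaces two copies of $t$ by one. So $\Hom_{\JP_G}(k,0)$ is spanned by the $x_D$ and the $t\circ x_E$, where $D:k\to0$ and $E:k\to n$ have at most $n$ parts. If two top vertices of $E$ share a part, the same holds in every diagram occurring in $x_E$, and $t\circ x_E=0$ by (\ref{eq:T2}). So we may assume that $E$ is transversal.

Let $D$ be the bottom of $E$, with least vertices $i_1,\ldots,i_r$, and let $a_m'$ be the top vertex in the part of $i_m$. By Lemma \ref{lem:orbit}(2), $t_{D,a}$ is the sum of the $t\circ x_{E'}$ over all $E'$ with bottom $D$ in which each $a_m'$ is joined to $i_m$. Among these, only $E$ has its top vertices in distinct parts. Hence $t\circ x_E=t_{D,a}$, which proves the spanning statement. To get (\ref{eq:relD}), substitute $z_{i_1},\ldots,z_{i_r}$ in (\ref{eq:T4}) and multiply by $x_D$.
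\end{proof}

\subsection{Proof of Theorem \ref{thm:G}}
Let $D:k\to0$ have $r\leq n$ parts. The $G$-orbits on tuples of pattern $D$ are indexed by $\Omega_r$. Let $f_{D,a}$ be their indicator functions, and let $U_D$ be the free module they span. Then $\Hom_G(V^{\otimes k},\k)=\bigoplus_DU_D$, and
\[
\Psi_G(x_D)=\sum_{a\in\Omega_r}f_{D,a},\qquad\Psi_G(t_{D,a})=|G_a|f_{D,a}.
\]
By Lemma \ref{lem:spanG}, $\Psi_G$ is therefore full if and only if the diagonal map
\[
\k\longrightarrow\prod_{a\in\Omega_r}\k/|G_a|\k
\]
is onto for every $r$. By the Chinese remainder theorem, this happens exactly when the ideals $|G_a|\k$ with $a\in\Omega_r$ are pairwise comaximal. That is the condition in the theorem.

It remains to show that fullness implies faithfulness. Let $M_D$ be the module with generators $x_D$ and $t_{D,a}$ $(a\in\Omega_r)$ and the single relation (\ref{eq:relD}). The integers $L_r/|G_a|$ have greatest common divisor $1$, so $M_D$ is free of rank $|\Omega_r|$, which is also the rank of $U_D$. If $\Psi_G$ is full, we have surjections
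\[
\bigoplus_DM_D\longrightarrow\Hom_{\JP_G}(k,0)\xrightarrow{\ \Psi_G\ }\bigoplus_DU_D.
\]
A surjection between free modules of the same finite rank over a commutative ring is bijective. So both maps are bijective.

Finally, let $G=A_n$. For $r\leq n-2$ there is only one orbit, and for $r\geq n-1$ all the stabilizers are trivial. So the condition holds over every $\k$. \qed

\section{The faithfulness of $\Theta$}\label{sec:B}

From here on $2$ is invertible in $\k$, and $SO_n$ is the special orthogonal group scheme of the form for which $v_1,\ldots,v_n$ are orthonormal. We first decide when Cramer's rule holds in $\JB(n)$, and then show that it generates the kernel of $\Theta$. Strands can be bent in $\JB(n)$ as before, and the notation of \S\ref{sub:fun} makes sense there for products in which each variable occurs exactly once.

\subsection{Cramer's rule}
Let $W$ be the quotient of $\Hom_{\B(n)}(n+2,n)$ by the elements (\ref{eq:one}). By Lemma \ref{lem:odd}, the odd part of $\Hom_{\JB(n)}(n+2,0)$ is the quotient of $W$ by the elements (\ref{eq:three}). We write the class of $E$ in $W$ as $j\circ E$. A diagram joining two top vertices is zero in $W$, since $2$ is invertible. The other diagrams form free $S_n$-orbits, one for each pair of bottom vertices. For distinct $a,b\in[n+2]$ put
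\[
w_{ab}=\sgn(a,b,i_1,\ldots,i_n)\,\delta(z_a,z_b)\,j(z_{i_1},\ldots,z_{i_n}),
\]
where $i_1,\ldots,i_n$ are the remaining elements of $[n+2]$ in any order. Then $w_{ba}=-w_{ab}$, and the $w_{ab}$ with $a<b$ are a basis of $W$. A permutation $\tau$ of the variables sends $w_{ab}$ to $\sgn(\tau)w_{\tau(a)\tau(b)}$. Set
\[
C_a=\sum_{b\neq a}w_{ab}.
\]
The $C_a$ agree up to sign and permutation of variables. Each is skew-symmetric in $n+1$ variables, so $\Theta(C_a)=0$. This identity is Cramer's rule.

\begin{lemma}\label{lem:W}
The image in $W$ of the span of the elements (\ref{eq:three}) is spanned by the elements
\begin{equation}\label{eq:ccc}
c_1!\,c_2!\,c_3!\sum_{a\in T}C_a,
\end{equation}
where $c_1,c_2,c_3\geq0$ have sum $n-1$, and $T\subseteq[n+2]$ has $c_2+1$ elements.
\end{lemma}

\begin{proof}
By base change we may take $\k=\Z[\frac12]$. Let $F:n+2\to3n$ be a Brauer diagram, and let $X$ and $Y$ be the classes of $(1_n\otimes q)\circ F$ and $(q\otimes1_n)\circ F$ in $W$. Note that $\Theta(X-Y)=0$. If $F$ joins two top vertices of the same block, then $X=Y=0$ by skew-symmetry. If $F$ joins two bottom vertices $a$ and $b$, then $X-Y$ is a multiple of $w_{ab}$, and so it is zero because $\Theta(w_{ab})\neq0$.

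In the remaining case, let $T_i$ be the set of bottom vertices joined to block $i$, and let $c_i$ be the number of strands between the other two blocks. Counting vertices gives $c_1+c_2+c_3=n-1$ and $|T_i|=c_i+1$. Every decomposition of $[n+2]$ into three nonempty sets arises in this way.

We compute $X$. Joining a row variable of $q_r$ to a column variable gives $\pm(n-r+1)q_{r-1}$. So the $c_1$ strands between blocks $2$ and $3$ turn $q$ into $\pm c_1!\,q_{n-c_1}$. The rows of this smaller determinant correspond to $T_2$ and to $c_3$ legs of $j$. Its columns correspond to $T_3$ and to $c_2$ other legs of $j$. A term that joins two legs vanishes. Every other term joins exactly one $a\in T_2$ to one $b\in T_3$, and joins the rest of $T_2\cup T_3$ to legs. For given $a$ and $b$ there are $c_2!\,c_3!$ such terms, and they are equal because both $j$ and the determinant are skew-symmetric. Thus $X=c_1!\,c_2!\,c_3!\sum\pm w_{ab}$, summed over $T_2\times T_3$. Since $X$ is skew-symmetric in $T_2$ and in $T_3$, all the signs agree.

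Write $w(T,T')$ for the sum of the $w_{ab}$ over $T\times T'$. We have shown the first of the following formulas, and the second follows by symmetry:
\[
X=\pm c_1!\,c_2!\,c_3!\,w(T_2,T_3),\qquad Y=\pm c_1!\,c_2!\,c_3!\,w(T_2,T_1).
\]
To find the relative sign, note that $w(T_2,T_3)+w(T_2,T_1)=\sum_{a\in T_2}C_a$ is killed by $\Theta$, whereas $w(T_2,T_3)$ is not. Indeed, the latter takes the value $\pm1$ when one variable from each $T_i$ is set equal to $v_1$ and the others are set equal to $v_2,\ldots,v_n$. Since $\Theta(X-Y)=0$, it follows that $X-Y$ equals (\ref{eq:ccc}) up to sign, with $T=T_2$.
\end{proof}

\begin{proposition}\label{prop:cramer}
We have $C_1=0$ in $\JB(n)$ if and only if $\lceil n/3\rceil!$ is invertible in $\k$.
\end{proposition}

\begin{proof}
Put $h=\lceil n/3\rceil$, and suppose $h!$ is invertible. Take $c_2=h-1$, and choose $c_1,c_3\leq h$ with sum $n-h$. By Lemma \ref{lem:W}, $\sum_{a\in T}C_a=0$ in $\JB(n)$ whenever $|T|=h$. Comparing sets that differ in one element shows that all the $C_a$ are equal. So $hC_1=0$, and $C_1=0$.

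If $h!$ is not invertible, then $\k$ has a residue field of odd characteristic $p\leq h$. It suffices to show that $C_1\neq0$ over this field. We have $n-1\geq3(p-1)$. If the inequality is strict, then some $c_i$ is at least $p$ in each element (\ref{eq:ccc}). So all these elements vanish, and $C_1\neq0$ by Lemmas \ref{lem:odd} and \ref{lem:W}.

If $n=3p-2$, then (\ref{eq:ccc}) vanishes unless $c_1=c_2=c_3=p-1$, in which case $|T|=p$. Let $\phi:W\to\k$ send each $w_{a,n+2}$ to $1$ and the other basis elements to $0$. Then $\phi(C_a)=1$ for $a\leq n+1$, and $\phi(C_{n+2})=-(n+1)=1$ as well. So $\phi$ kills every element (\ref{eq:ccc}) but not $C_1$, and again $C_1\neq0$ in $\JB(n)$.
\end{proof}

\subsection{Straightening}
Let $\overline{\JB}(n)$ be the quotient of $\JB(n)$ by the tensor ideal generated by $C_1$. We find a basis of its Hom-spaces by eliminating long increasing subsequences. This method is due to Baik and Rains \cite{BR}; see also \cite{EH}. What has to be checked here is that each step follows from $C_1=0$ without any division.

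\begin{lemma}\label{lem:R}
In $\overline{\JB}(n)$ we have $q_{n+1}=0$. Moreover, for $1\leq s\leq n+1$,
\[
R_s:=\sum\sgn(i_1,\ldots,i_s,J)\,\delta(y_1,z_{i_1})\cdots\delta(y_s,z_{i_s})\,j(z_J,u_1,\ldots,u_{s-1})=0.
\]
Here the sum is over all sequences $i_1,\ldots,i_s$ of distinct elements of $[n+1]$, $J$ lists the remaining elements in increasing order, and $z_J$ is the corresponding tuple of variables.
\end{lemma}

\begin{proof}
Up to the names of the variables, $R_1$ is $C_1$. Expanding $q_{n+1}$ along its first row and using (\ref{eq:jelly}) gives $q_{n+1}=R_1\cdot j(y_2,\ldots,y_{n+1})=0$.

For $s>1$, fix $i_1,\ldots,i_{s-1}$ and let $J'$ list the remaining indices. Apply $R_1=0$ to $y_s$ and the $n+1$ variables $z_{J'},u_1,\ldots,u_{s-1}$. This replaces the sum over $i_s$ by a sum of terms in which $y_s$ is joined to some $u_m$, and it gives
\[
R_s=\sum_{m=1}^{s-1}(-1)^{n-s+m}\,\delta(y_s,u_m)\,R_{s-1}^{(m)},
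\]
where $R_{s-1}^{(m)}$ is $R_{s-1}$ formed with the $u$'s other than $u_m$. The lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:kernel}
The kernel of $\Theta$ is the tensor ideal generated by $C_1$.
\end{proposition}

\begin{proof}
The module $\Hom_{\overline{\JB}(n)}(k,0)$ is spanned by \emph{monomials}. A monomial consists of $d\in\{0,1\}$ jellyfish, with legs attached in order to vertices $l_1<\cdots<l_{dn}$, and a perfect matching of the other vertices. Put a totally ordered set $Z$ of $dn$ new letters before $[k]$, and match the $m$th of them with $l_m$. This encodes the monomial as a fixed-point-free involution $\pi$ of $Z\sqcup[k]$ that is increasing on $Z$.

If a fixed-point-free involution $\pi$ is increasing on a set $I$, then $\pi(I)$ is disjoint from $I$, and $\pi$ is increasing on $\pi(I)$ too. In particular, every such involution that is increasing on $Z$ encodes a monomial. Call the monomial \emph{standard} if $\pi$ is not increasing on any set of $n+1$ letters.

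\emph{The standard monomials span.} Suppose $\pi$ is increasing on $I$, where $|I|=n+1$. The least elements of $I$ and $\pi(I)$ are matched, so they are not both in $Z$. After exchanging $I$ with $\pi(I)$ if necessary, we may assume $\pi(I)\subseteq[k]$. Let $a_1<\cdots<a_s$ be the elements of $I\setminus Z$, so that $s\geq1$. Then $\pi(I)$ consists of $n+1-s$ legs followed by $\pi(a_1)<\cdots<\pi(a_s)$.

Use the relation $q_{n+1}=0$ if $d=0$, and $R_s=0$ if $d=1$. Place the $y$'s at $a_1,\ldots,a_s$, the $z$'s at $\pi(I)$ and the $u$'s at the other $s-1$ legs, and keep the remaining pairs of the matching. Our monomial occurs once in this relation, with coefficient $\pm1$. Every other monomial in it either has a larger value of $\sum l_m$, or has the same legs and a smaller value of $\sum ab$, summed over the pairs $\{a,b\}$ of the matching. The second assertion is the rearrangement inequality. As there are finitely many monomials, this rewriting terminates.

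\emph{The number of standard monomials.} The Robinson--Schensted correspondence matches fixed-point-free involutions with standard tableaux whose columns have even length. The number of columns is the length of a longest increasing subsequence, and $\pi$ is increasing on $Z$ exactly when $Z$ lies in the first row \cite[Chapter 7]{Stanley}. So a standard monomial with $d=1$ has first row $Z$, and deleting this row leaves an arbitrary standard tableau with $k$ boxes and $n$ columns, all of odd length. After transposing, the total number $\nu_k$ of standard monomials is the number of standard tableaux with $k$ boxes whose shape $\lambda_1\geq\cdots\geq\lambda_n\geq0$ has all $\lambda_i$ of the same parity. It is classical that this number is the dimension of the space of $SO_n(\C)$-invariant $k$-linear forms on $\C^n$; see \cite[\S6]{EH}.

\emph{Their images are independent.} Let $A=\Z[\frac12]$, and let $M$ be the module of $k$-linear forms on $A^n$. The $SO_n$-invariants in $M$ are the kernel of a linear map $M\to M\otimes_AA[SO_n]$. Its target is torsion-free, because $SO_n$ is smooth over $A$. So the invariants are a direct summand of $M$, of rank $\nu_k$. Hence over $\overline{\mathbb F}_p$, for odd $p$, the invariant forms have dimension at least $\nu_k$.

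By a theorem of De Concini and Procesi \cite[\S5]{DP}, over an infinite field of characteristic other than $2$ the polynomial $SO_n$-invariants of any number of vectors are generated by inner products and determinants. So the images of the $\nu_k$ standard monomials span the invariant forms over $\overline{\mathbb F}_p$, and they are therefore linearly independent. The map $A^{\nu_k}\to M$ that they define is thus injective modulo every maximal ideal of $A$. It is then split injective, and stays injective after tensoring with $\k$. This proves that $\Theta$ induces a faithful functor on $\overline{\JB}(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By Proposition \ref{prop:kernel}, $\Theta$ is faithful if and only if $C_1=0$ in $\JB(n)$. By Proposition \ref{prop:cramer}, this holds if and only if $\lceil n/3\rceil!$ is invertible. Over a field of characteristic $p$ the condition reads $\lceil n/3\rceil\leq p-1$, that is, $n\leq3p-3$. \qed

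\end{document}
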